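\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ev}{E_{\rm vac}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Real-time Wilson-loop area law at finite coupling\\ from a superposition of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the interference of two meson loops obeys an area law at finite coupling. The result holds for the $U(1)$ and $SU(N_c)$ Kogut-Susskind Hamiltonians in two or more spatial dimensions, for static or hopping quarks, whenever the plaquette coupling is below a fixed threshold. The interference phase is the exact string tension times the enclosed area. The error per step of the quark is smaller than any power of its speed, apart from corrections exponentially small in the meson's length, and all bounds are uniform in the volume. To the same accuracy, the corresponding Minkowski Wilson-loop has unit modulus and an area-law phase.
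\end{abstract}

\section{Introduction}

A quantum phase may depend on the region enclosed by two interfering paths and yet be insensitive to their shapes. The Aharonov-Bohm effect \cite{AB} and Berry's phase \cite{Berry} are the familiar examples. In a confining gauge theory the analogous quantity is the Wilson-loop \cite{Wilson}. Its Euclidean area law is a theorem at strong coupling \cite{OS}, where the string tension has a convergent expansion and the spanning surface is rigid \cite{Munster,Borgs}. For three-dimensional $U(1)$ theory it holds at all couplings \cite{GM,Tomar}. In real time, the area $A$ should instead appear in a phase $e^{-i\gamma A}$, with $\gamma$ the string tension. The Euclidean results do not tell whether this phase can be observed.

Zohar and Reznik \cite{ZR} proposed to observe it by moving a quark along two trajectories in superposition, and obtained the probabilities $\sin^2(\gamma A/2)$ and $\cos^2(\gamma A/2)$. Their calculation treats the flux-tube of length $R$ as a single state of energy $\gamma R$, which follows the quark without being excited. They related the amplitude to a Wilson-loop in the limit of infinite coupling. The cold-atom scheme of \cite{ZCR} works in the same limit. Later work supplied circuits for spacetime Wilson-loops \cite{Ech} and clarified their Hilbert space \cite{Pis}, and flux-tubes are now studied on quantum processors \cite{Cochran,Gandon}. To our knowledge, the real-time area law has not been derived for loops of unrestricted size with the plaquette term present.

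This term is not a small correction. It changes the phase in proportion to the area. It also allows the quark to excite the tube and to radiate glueballs, which record its path and spoil the interference. Nor do the stability theorems for gapped ground states \cite{Yar06} apply directly. They require the energy of an excitation to grow with its size, whereas a segment of the tube of any length can be shifted sideways at the cost of two links.

In this paper we prove the real-time area law on an interval of finite couplings, with no limit on the size or the duration of the loops. We use the exponential form of the ground state due to Kirkwood and Thomas \cite{KT}, as developed in \cite{DK,Yar04}, twice: first for the vacuum, and then for the tube, in a frame that follows its transverse displacement. That frame is modelled on Dobrushin's description of an interface by its walls \cite{Dob,BCF} and on the kink description of lattice strings \cite{Kogut}. The motion is treated by the superadiabatic expansion \cite{Berry87,Nenciu}.

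Section 2 defines the experiment and states the result. Section 3 constructs the dressed flux-tube, and section 4 solves its Schr\"odinger equation, which completes the proof. Section 5 evaluates the Wilson-loop, and section 6 draws the consequences for quantum simulation.

\section{Superposition of loops: finite coupling}

Consider the gauge group $SU(N_c)$, or $U(1)$ with $N_c=1$, on the lattice $\{-L,\dots,L\}\times\mathbb{Z}_L^{d-1}$, where $d\geq2$ and $L\geq4$. The first direction is open and the transverse ones are periodic. The Hamiltonian is \cite{KS}
\begin{equation}
H=H_0-\lambda\sum_\square\left(\chi_\square+\chi_\square^*\right),\qquad H_0=\sum_\ell\cE_\ell^2,\qquad \chi_\square=\frac{1}{N_c}\operatorname{tr}U_\square ,
\end{equation}
with $\lambda\propto g^{-4}$. The electric field obeys $\cE^\alpha_\ell U_\ell=\xi^\alpha U_\ell$, and the generators are normalized by $\sum_\alpha\xi^\alpha\xi^\alpha=1$. Thus a link carrying fundamental flux costs one unit of energy.

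Place an anti-quark at the origin and a quark at the site $R\geq0$ of the first axis. The physical states form a space $\cH_R$ of $N_c\times N_c$ matrix functions of the links, with
\begin{equation}
\psi(U^g)=g_0\,\psi(U)\,g_R^{-1},\qquad \|\psi\|^2=\frac{1}{N_c}\int\operatorname{tr}\psi^\dagger\psi\,dU .
\end{equation}
Denote the normalized ground state by $\Omega_R$ and its energy by $\Ev+V(R)$, where $\Ev$ is the vacuum energy. If $\ell_R$ is the link from $R$ to $R+1$, then $M\psi=\psi U_{\ell_R}$ maps $\cH_R$ unitarily onto $\cH_{R+1}$. By the Leibniz rule,
\begin{equation}
F\equiv M^\dagger HM-H=1+2\sum_\alpha\cE^\alpha_{\ell_R}\xi^\alpha ,
\label{F}
\end{equation}
where $\xi^\alpha$ multiplies $\psi$ from the right.

\subsection{Static and dynamic quarks}

The quark is moved one link at a time. A move from $R$ to $R+1$ lasts a time $\tau\geq1$. We set $u=t/\tau\in[0,1]$, identify $\cH_{R+1}$ with $\cH_R$ through $M$, and write the Hamiltonian of the move as
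\begin{equation}
H_R(u)=H+a(u)F+h(u).
\label{move}
\end{equation}
As in \cite{ZR}, we consider two models.

A \emph{static} quark is an external source which slides along the link. Here $h=0$, and $a(u)$ is a number rising from $0$ to $1$. The electric energy of the link is then shared between its parts on the two sides of the quark, with weights $a$ and $1-a$.

A \emph{dynamic} quark tunnels between the two sites in a moving trap. A two-level register records whether it is at $R$ (state $|0\rangle$) or at $R+1$ (state $|1\rangle$), and
\begin{equation}
a=|1\rangle\langle1|,\qquad h(u)=w(u)|0\rangle\langle0|-J(u)\sigma_x .
\end{equation}
On $\cH_R\oplus\cH_{R+1}$ the last term is the gauge invariant hopping $-J(M+M^\dagger)$. We take $w(0)=0$, $w(1)=2$, $J(0)=J(1)=0$, and $J>0$ in between. Components with the quark at other sites evolve with $H$.

In both models the schedule is smooth, and all its derivatives vanish at $u=0,1$. The lowest eigenvalue $b_0(u)$ of $b(u)=a(u)+h(u)$ is simple. A move from $R+1$ to $R$ runs the schedule backwards.

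A \emph{trajectory} consists of $N$ moves and of rests of arbitrary durations, during which the Hamiltonian is $H$. Let $T$ be its total duration and $\cU$ its evolution operator. Let $x(t)$ be the quark's position, taken as $R+\frac12$ during a move. We assume $0\leq x(t)\leq L/2$ throughout.

\subsection{The area law}

Below, constants may depend on the group, the dimension, the schedule and the order of an expansion. Unless stated otherwise, they do not depend on $L$, $R$, $\tau$ or the trajectory.

\begin{theorem}
In either model there are $\lambda_0,\kappa>0$ and analytic functions $\gamma(\lambda),\mu(\lambda)$, with $\gamma(0)=1$, such that the following holds for real $|\lambda|\leq\lambda_0$ and every integer $k\geq1$.

(a) For $R\leq L/2$ the state $\Omega_R$ is non-degenerate, its gap is bounded below by a positive constant, and $V(R)=\gamma R+\mu+O(e^{-\kappa R})$.

(b) Any trajectory from $R_0$ to $R_1$ takes $\Omega_{R_0}$ to within a distance $C_kN\tau^{-k}$ of a phase times $\Omega_{R_1}$.

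(c) There is a real $\theta=\theta_k(\lambda,\tau)$, independent of $L$ and of the trajectory, such that every trajectory from $R_0$ back to $R_0$ obeys
\begin{gather}
\left\|\cU\Omega_{R_0}-e^{-i\varphi}\Omega_{R_0}\right\|\leq C_k\left(N\tau^{-k}+\int_0^Te^{-\kappa x(t)}dt\right),
\label{main}\\
\varphi=\gamma\int_0^Tx(t)\,dt+(\Ev+\mu)T+\theta N .
\label{phase}
\end{gather}
\end{theorem}

Now give the quark two internal levels, which select two closed trajectories $x_\uparrow$ and $x_\downarrow$. Let these have the same $R_0$, $T$ and $N$, and let both stay at $x\geq R_{\min}$. Their shapes are otherwise arbitrary. Start from $\Omega_{R_0}\otimes(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$, and apply the Ramsey pulse $e^{-i\pi\sigma_y/4}$ to the internal levels at time $T$. Then
\[
P_\uparrow=\tfrac12\left(1-\operatorname{Re}\langle\cU_\downarrow\Omega_{R_0}|\cU_\uparrow\Omega_{R_0}\rangle\right).
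\]
Only the first term of (\ref{phase}) differs between the two arms, and hence
\begin{equation}
\left|P_\uparrow-\sin^2\frac{\gamma A}{2}\right|\leq C_k\left(N\tau^{-k}+Te^{-\kappa R_{\min}}\right),\qquad A=\int_0^T(x_\uparrow-x_\downarrow)\,dt .
\label{fringe}
\end{equation}
The area does not enter the error bound.

By (a), $\gamma$ is the exact infinite-volume string tension. For $U(1)$, for example, a plaquette contributes $-2\lambda^2/4$ to the vacuum energy at second order. If it contains a link of the tube, it contributes $-\lambda^2(\frac12+\frac16)$ instead. There are $2(d-1)$ such plaquettes per link, so
\begin{equation}
\gamma=1-\frac{d-1}{3}\lambda^2+O(\lambda^3).
\end{equation}
The infinite-coupling phase is therefore already wrong by order one when $A\sim\lambda^{-2}$, while (\ref{fringe}) remains accurate.

\section{The dressed flux-tube}

\subsection{Exponential form of the ground state}

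We first state the method of \cite{KT,DK,Yar04} in a form which needs no tensor product over sites.

Let $\cA=\bigoplus_p\cA_p$ be a finite sum of Hilbert spaces, labelled by \emph{patterns} $p$. Each pattern assigns integers $n_x(p)\geq0$ to a finite set of sites $x$, and its support is the set on which they are nonzero. Write $n_I=\sum_{x\in I}n_x$ and $n=\sum_xn_x$, and define
\begin{equation}
\|\psi\|_1=\sum_p\|\psi_p\|,\qquad \|\psi\|_{\rm loc}=\max_x\sum_{p:\,x\in\supp p}\|\psi_p\|,\qquad \|\psi\|_*=\|n\psi\|_{\rm loc}.
\end{equation}
We make three assumptions.

\begin{itemize}
\item[(A1)] $\cA$ has a commutative, associative product. The product $\cA_p\cA_q$ vanishes if the supports meet. Otherwise it lies in one pattern, with numbers $n_x(p)+n_x(q)$, and $\|\psi\phi\|\leq\|\psi\|\|\phi\|$. The only pattern with empty support is spanned by the unit $\one$, of norm one.

\item[(A2)] $K$ is self-adjoint, preserves every $\cA_p$, and satisfies $K(\psi\phi)=(K\psi)\phi+\psi K\phi$ and $K\geq\delta n$, with $\delta>0$.

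\item[(A3)] $W=\sum_IW_I$, where several terms may share the same set of sites $I$. Each $W_I$ enlarges supports at most by $I$, commutes with multiplication by $\cA_p$ if $\supp p\cap I=\emptyset$, and satisfies $\|W_I\psi\|_1\leq w_I\|(1+n_I)\psi\|_1$. It need not be Hermitian.
\end{itemize}

Let $Q$ remove the component along $\one$, and put
\[
\eta=\max_x\sum_{I\ni x}w_Ie^{4|I|},\qquad \Phi(s)=e^{-s}We^{s}\one \quad\text{for } s\in Q\cA .
\]
The exponentials are finite sums, by (A1).

\begin{lemma}
For $\|s\|_*\leq1$ one has $\|\Phi(s)\|_{\rm loc}\leq5\eta$. If $\eta\leq\delta/20$, the map $s\mapsto-K^{-1}Q\Phi(s)$ is a contraction of the ball $\|s\|_*\leq\frac12$, with constant $\frac12$. Its fixed point gives an eigenvector $e^s$ of $K+W$, whose eigenvalue $E$ is the component of $\Phi(s)$ along $\one$. This eigenvalue is simple, and the rest of the spectrum lies in $\operatorname{Re}(z-E)\geq\delta/2$.
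\end{lemma}

\begin{proof}
Expand in nested commutators,
\begin{equation}
\Phi(s)=\sum_I\sum_{r\geq0}\frac1{r!}\sum_{p_1,\dots,p_r}[\dots[W_I,s_{p_1}],\dots,s_{p_r}]\one .
\label{comm}
\end{equation}
Multiplications commute with each other, so only patterns whose supports meet $I$ contribute. A commutator consists of $2^r$ products, and $1+\sum_in_I(p_i)\leq\prod_i2n_I(p_i)$. Its norm is therefore at most
\begin{equation}
w_I\prod_{i=1}^r4\,n_I(p_i)\|s_{p_i}\| ,
\label{termbound}
\end{equation}
and it is supported in the union of $I$ and the $\supp p_i$. Note also that $\sum_pn_I(p)\|s_p\|\leq|I|\,\|s\|_*$. Thus for $\|s\|_*\leq1$ the total contribution of $W_I$ has norm at most $w_Ie^{4|I|}$.

Fix a site $x$. The terms with $x\in I$ sum to at most $\eta$. Those with $x\in\supp p_i$ for some $i$ sum to at most
\[
\sum_{p:\,x\in\supp p}4\|s_p\|\sum_In_I(p)\,w_Ie^{4|I|}\leq4\eta\|s\|_* .
\]
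This proves the first claim. By Cauchy's estimate, the derivative of $\Phi$ is at most $10\eta$ on the ball of radius $\frac12$. Since $\|K^{-1}Q\psi\|_*\leq\|\psi\|_{\rm loc}/\delta$, the map is a contraction as stated.

At the fixed point $Ks+\Phi(s)=E\one$. Using (A2), we obtain
\[
e^{-s}(K+W)e^s-E=K+B,\qquad B\psi=[e^{-s}We^s,\psi]\one .
\]
Both $K$ and $B$ annihilate $\one$. The bound (\ref{termbound}), with one extra factor for $\psi$, gives $\|B\psi\|_1\leq4\eta\|n\psi\|_1$. For $\operatorname{Re}z<\delta/2$ we have $\|n(K-z)^{-1}\psi\|_1\leq2\|\psi\|_1/\delta$ on $Q\cA$. As $8\eta/\delta<1$, the operator $Q(K+B-z)Q$ is invertible there, which proves the last claim.
\end{proof}

\subsection{Removing the vacuum fluctuations}

Give each link one of three labels: \emph{trivial}, \emph{fundamental} (the matrix elements of $U_\ell$), or \emph{other}. A link is \emph{excited} unless it is trivial. Apply the lemma to all scalar functions of the links, with the links as sites and with $n_\ell=1$ on excited links. The product of two functions with disjoint supports is the pointwise one, $K=H_0$, and $\delta=1$. A plaquette term $W_\square$ maps a pattern into at most $3^4$ patterns, so we may take $w_\square=18|\lambda|$.

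The lemma thus holds on a complex disc $|\lambda|\leq\lambda_1$, and gives the vacuum in the form $e^S$. The iteration shows that $S$ is analytic in $\lambda$, gauge invariant, and invariant under transverse translations. By induction in (\ref{comm}), each term of order $\lambda^m$ in $S$ is generated by, and supported in, a connected set of at most $m$ plaquettes.

Let a hat denote multiplication in this algebra, applied to each entry of a matrix function. The operator $\hat S$ commutes with gauge transformations, so $e^{\hat S}$ is an invertible map of $\cH_R$. Both $H_0$ and $\cE^\alpha_\ell$ obey the Leibniz rule for the product. Hence
\begin{equation}
e^{-\hat S}H_R(u)e^{\hat S}=\Ev+R+b_0(u)+K(u)+\sum_\square B_\square+a(u)Z ,
\label{dressed}
\end{equation}
where, with $\widetilde W_\square=e^{-\hat S}W_\square e^{\hat S}$,
\begin{gather}
K(u)=H_0-R+a(u)(F-1)+b(u)-b_0(u),\\
B_\square=\widetilde W_\square-\widehat{\widetilde W_\square\one},\qquad Z=2\sum_\alpha\widehat{\cE^\alpha_{\ell_R}S}\;\xi^\alpha .
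\end{gather}

The lemma bounds $\|S\|_*$ and $\|H_0S\|_{\rm loc}$. Therefore $B_\square$ and $Z$ are uniformly bounded in the operator norm induced by $\|\cdot\|_1$. Both vanish at $\lambda=0$. Their Taylor coefficients $B^{(m)}_\square$ and $Z^{(m)}$ have norms at most $C\lambda_1^{-m}$, by Cauchy's estimate. They are gauge invariant, and act only on links within distance $m$ of $\square$ and of $\ell_R$, respectively.

Finally, $\widetilde W_\square$ commutes with multiplication by patterns which avoid $\square$. It follows that \emph{$B_\square$ annihilates every state in which the four links of $\square$ are unexcited}. After the transformation, the plaquettes act only where there already is flux.

\subsection{A frame which follows the tube}

Next we apply the lemma to (\ref{dressed}) on $\cH_R$, together with the register if there is one. The sites are now the \emph{planes} $x_1=j$.

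Call the set of links from plane $j$ to plane $j+1$ the \emph{slab} $j$. It is \emph{inner} if $0\leq j<R$, and \emph{outer} otherwise. In a given pattern of labels, a slab is a \emph{cut} in two cases:
\begin{itemize}
\item it is inner and has exactly one excited link, which is fundamental;
\item it is outer and has no excited link.
\end{itemize}
The \emph{marker} of an inner cut is the transverse position of its link. Outer cuts and the two ends of the lattice have marker $0$. The cuts divide the planes into intervals, which we call \emph{blocks}.

The physical states with a given pattern form a tensor product over the blocks. Indeed, the link of an inner cut contributes a matrix element of $U_\ell$, and each of its two indices belongs to one of the adjacent blocks. The group of gauge transformations is a product over blocks, each factor acting on its own links and indices, so the invariant vectors factorize. Explicitly, the states are spanned by matrix products $\psi_1U_\ell\psi_2U_{\ell'}\psi_3\cdots$. By Schur orthogonality, the norm of such a product is the product of the norms of the $\psi_i$.

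Call a plane \emph{quiet} if it is a block by itself and has no excited link. Gauss's law then forces its two markers to coincide, and its factor is spanned by the identity. Let $n_j$ count the excited links in plane $j$ and in those adjacent slabs which are not cuts.

In the dynamic model we attach the register to plane $R$. We pass to a frame rotated by a smooth real matrix $O(u)$, in which the ground vector of $b(u)$ is a fixed vector $v$. A pattern with plane $R$ quiet is split in two, according to whether the register is in $v$ or in $v^\perp$. In the second case we set $n_R=1$, and the plane is no longer called quiet. This refinement changes $\|\cdot\|_1$ by at most a factor $\sqrt2$. In the static model $O=1$.

\paragraph{The product.}
Perform a gauge transformation by a central element on all the sites with $x_1\leq j$. It shows that an inner slab $j$ carries the total centre charge of the fundamental representation, and so has at least one excited link. Hence $n_j=0$ exactly on the quiet planes. The only pattern with empty support is the straight string, which we take as $\one$.

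Consider two patterns with disjoint supports. Along each non-quiet block of one of them the other is quiet, and thus has a constant marker $y$. Translate that block transversally by $y$. The product is the state made of all these translated blocks, with the remaining planes quiet. At every cut of the product the marker is the sum of the two markers, so the blocks fit together. If a block contains a plane outside $0<j<R$, then $y=0$, so the charges are not displaced. For overlapping supports the product is defined to be zero.

This product is commutative and preserves norms. It is associative, since in a triple product each block is translated by the sum of the other two markers. Thus (A1) holds. Note that a long displaced segment of the tube is quiet, and only its two ends belong to the support.

\paragraph{The unperturbed energy.}
The operator $K(u)$ preserves patterns, because $F-1$ preserves labels and vanishes unless $\ell_R$ is excited, in which case plane $R$ is not quiet. Each inner cut contributes exactly $1$ to $H_0$. Therefore $K(u)$ is a sum of operators on single blocks, which are unchanged by the translations above and vanish on quiet planes. This gives the Leibniz rule.

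For the lower bound, recall that every nontrivial representation has Casimir at least $1$, with equality only for the fundamental one and its conjugate. By the centre argument and the discreteness of the Casimirs, an inner slab which is not a cut has energy at least $1+\delta_0$, for some $\delta_0>0$. Its energy is also at least its number of excited links. Summing over slabs and planes, and leaving the register aside for the moment, we get
\begin{equation}
H_0-R\geq\delta_1n,\qquad H_0-R\geq\cE_{\ell_R}^2 ,
\label{peierls}
\end{equation}
for some $\delta_1>0$.

Consider $K_\nu=H_0-R+\nu(F-1)$ on the orthogonal complement of the straight string. We have $K_0\geq\delta_1$. Also $K_1=M^\dagger(H_0-R-1)M\geq\delta_1$, since $M$ maps one straight string to the next. Thus $K_\nu\geq\delta_1$ for $0\leq\nu\leq1$. Equations (\ref{F}) and (\ref{peierls}) give
\begin{equation}
\|(F-1)\psi\|^2\leq4\langle\psi|H_0-R|\psi\rangle,\qquad\text{and hence}\qquad \pm(F-1)\leq\tfrac12(H_0-R)+2 .
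\label{Fbound}
\end{equation}
Therefore $H_0-R\leq2K_\nu+4\leq(2+4/\delta_1)K_\nu$. By (\ref{Fbound}), a bound $K_\nu\geq c(H_0-R)$ persists on a slightly larger interval $-\nu_0\leq\nu\leq1+\nu_0$.

Diagonalizing $a(u)$ and adding $b-b_0$, which has a gap, we obtain $K(u)\geq\delta n$. This is (A2). The first inequality in (\ref{Fbound}) also shows that $(\partial_u^jK)K^{-1}$ is uniformly bounded on every pattern other than the unit.

\paragraph{The perturbation.}
For each $j$ and $m$, sum $\lambda^mB^{(m)}_\square$ over all the plaquettes whose leftmost plane is $j$. Take this as a term $W_I$, with $I$ the part of $[j-m,j+m+1]$ inside the lattice. The number of plaquettes in the sum grows with the cross-section. However, only those containing an excited link can act, and there are at most $2(d-1)(1+n_I)$ of them. Hence $w_I\leq C|\lambda/\lambda_1|^m$. The term $\lambda^ma(u)Z^{(m)}$ obeys the same bound, with $I=[R-m,R+m+1]$.

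These terms change only links with both ends in the planes of $I$. They therefore preserve the quietness of every plane outside $I$, and the marker of every cut not interior to $I$.

Let $q$ be a pattern whose support avoids $I$. Then $W_I$ affects neither the condition for a product with $\cA_q$ to vanish, nor the translations applied to the blocks of $q$. Multiplication by $\cA_q$ translates the run of $q$-quiet planes containing $I$ rigidly, and $W_I$ acts only on the tensor factor of that run. The plaquette sums commute with this translation. For the terms containing $Z$ we have $R\in I$, so the translation is zero. Thus (A3) holds, with
\[
\eta\leq C\sum_{m\geq1}m\,e^{8m}|\lambda/\lambda_1|^m .
\]

We choose $\lambda_0$ so that $\eta\leq\delta/20$ for all complex $|\lambda|\leq2\lambda_0$. For real $\lambda$, the lemma and (\ref{dressed}) show that $H_R(u)$ has a non-degenerate ground state, with energy $E_R(u)$ and a gap of at least $\delta/2$. This holds for all $R$, $L$ and $u$, and in the static model also for all $a\in[-\nu_0,1+\nu_0]$.

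At $u=0$ and $u=1$ the iteration never leaves the register states $|0\rangle$ and $|1\rangle$, respectively. The ground states there are thus $\Omega_R$ and $M^\dagger\Omega_{R+1}$, with energies $\Ev+V(R)$ and $\Ev+V(R+1)$. For $R=u=0$ the fixed point is $s=0$, so $\Omega_0$ is the vacuum times the identity matrix.

\section{Solution of the Schr\"odinger equation}

With $\epsilon=1/\tau$, a move obeys $i\epsilon\,\partial_u\Psi=H_R(u)\Psi$. We solve this equation in two ways. The first shows how the phase depends on $R$, but does not control the Hilbert space norm uniformly. The second controls the norm. We then show that their phases agree.

\subsection{The phase of a move}

Substitute $\Psi=\exp(-i\tau\int_0^u\tilde e\,du')\,O\,e^{\hat S}e^{s}$, where $e^s$ is taken in the algebra of section 3.3. We obtain
\begin{equation}
i\epsilon\,\partial_us+\tilde e\,\one=(\Ev+R+b_0)\one+Ks+\Phi(s).
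\label{tdcc}
\end{equation}
Here $\Phi$ includes one more term, $-i\epsilon O^T\partial_uO$, which satisfies (A3) with $I=\{R\}$.

Expand $s=\sum_j\epsilon^js_j$ and $\tilde e=\sum_j\epsilon^j\tilde e_j$. The lemma gives $s_0$, and $\tilde e_0=E_R(u)$. Each further $s_j$ solves a linear equation with the operator $1+K^{-1}Q\Phi'(s_0)$, where $\Phi'$ is the derivative at $\epsilon=0$. The inverse of this operator has norm at most $2$. The source consists of $iK^{-1}\partial_us_{j-1}$ and of derivatives of $\Phi$ evaluated on lower orders, which Cauchy's estimate bounds. Differentiation in $u$ preserves these bounds, since $(\partial_u^jK)K^{-1}$ is bounded.

Thus each $s_j$ and each of its $u$-derivatives is bounded in $\|\cdot\|_*$, uniformly for $|\lambda|\leq2\lambda_0$. By (\ref{termbound}), the total contribution to $\tilde e_j$ of the terms $W_I$ assigned to any one plane is uniformly bounded as well. For $j\geq1$, the $s_j$ vanish at $u=0,1$, because the schedule is flat there.

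We claim that there are functions $c_j(u)$, independent of $R$ and $L$, such that
\begin{equation}
\tilde e_j(u)=\delta_{j0}\left(\Ev+\gamma R\right)+c_j(u)+O(e^{-\kappa R}).
\label{linear}
\end{equation}

To see this, iterate (\ref{tdcc}) and (\ref{comm}). The coefficient of $\lambda^m\epsilon^j$ coming from $\Phi$ is a finite sum over rooted trees. Each vertex is a term $W_I$, whose children have supports meeting $I$, and the edges carry factors $K^{-1}Q$ and $i\epsilon K^{-1}\partial_u$.

A vertex of order $m'\geq1$ in $\lambda$ has $|I|\leq4m'$, and a vertex of order zero has $I=\{R\}$. The intervals of a tree therefore cover a single interval of at most $4m+1$ planes. Its patterns also stay within transverse distance $2m$ of the axis, because a vertex increases this distance by at most $2m'$, and a product at most adds the distances of its factors. There are four kinds of trees.
\begin{itemize}
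\item If the interval avoids $[0,R]$, the tree vanishes, since the $B_\square$ annihilate empty regions.
\item If it lies strictly between $0$ and $R$, the tree is independent of $u$ and contributes only to $j=0$.
\item If it contains plane $0$ but not plane $R$, the same is true.
\item Otherwise it contains plane $R$.
\end{itemize}

Suppose that $R\geq m_0(m+1)$, where $m_0$ is a large enough integer constant. Then no tree contains both charges. Since $L\geq2R$, no tree reaches the boundary or winds around the torus, and neither do the vacuum clusters it involves. A tree of the second kind has the same value in all its positions along the axis, and the number of these positions is $R$ minus a constant. The sums over the last two kinds do not depend on $R$ or $L$. Hence the coefficient of $\lambda^m$ in $\tilde e_j-\delta_{j0}\Ev$ is exactly
\[
\delta_{j0}\gamma_mR+c_{j,m}(u).
\]
The explicit terms of (\ref{tdcc}) give $\gamma_0=1$.

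For any $R$, the root of a nonzero tree lies within $4m+1$ planes of $[0,R]$. Cauchy's estimate in $\lambda$ therefore bounds the same coefficient by $C(R+m+1)(2\lambda_0)^{-m}$. Applying this at two consecutive values of $R$ near $m_0(m+1)$ gives
\[
|\gamma_m|+|c_{j,m}(u)|\leq C(m+1)^2(2\lambda_0)^{-m}.
\]
For $|\lambda|\leq\lambda_0$ the series $\gamma=\sum_m\gamma_m\lambda^m$ and $c_j=\sum_mc_{j,m}\lambda^m$ converge. The remainder in (\ref{linear}) is at most
\[
C\sum_{m+1>R/m_0}(R+m+1)(m+1)^2\,2^{-m}=O(e^{-\kappa R}).
\]
This proves (\ref{linear}). Taking $j=0$, $u=0$ and $\mu=c_0(0)$ completes the proof of part (a).

\subsection{Coherence}

We now work in the original Hilbert space, with real $\lambda$. Let $D=H_R(u)-E_R(u)+1$. We first need
\begin{equation}
\left\|D^{-1/2}\left(\partial_u^jH_R\right)D^{-1/2}\right\|\leq C_j\qquad(j\geq1).
\label{form}
\end{equation}
In the dynamic model this is clear, since $\partial_uH_R=\partial_uh$ is bounded. In the static model, the $j=0$ case of (\ref{linear}) applies for all $a\in[-\nu_0,1+\nu_0]$. The ground energy of $H+aF$ thus varies by at most a constant over this interval. Hence $H_R(u)\pm\nu_0F\geq E_R(u)-C$, that is, $\mp\nu_0F\leq CD$. This gives (\ref{form}).

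On a circle of radius $\delta/4$ around $E_R(u)$, the operator $D^{1/2}(H_R-z)^{-1}D^{1/2}$ is uniformly bounded. By (\ref{form}), so are all the $u$-derivatives of the resolvent. Contour integration then bounds the derivatives of $E_R$, of the ground state projector $P$, and of the reduced resolvent $G=(H_R-E_R)^{-1}(1-P)$.

Let $\psi_0(u)$ be the normalized ground state with $\langle\psi_0|\partial_u\psi_0\rangle=0$, and let $e_0=E_R$. The superadiabatic recursion \cite{Nenciu} is
\begin{equation}
e_j=-i\langle\psi_0|\partial_u\psi_{j-1}\rangle,\qquad \psi_j=G\Big(i\partial_u\psi_{j-1}+\sum_{l=1}^{j-1}e_l\psi_{j-l}\Big).
\end{equation}
We have $e_1=0$. For $j\geq1$, the $e_j$ and $\psi_j$ are uniformly bounded together with their derivatives, and they vanish at $u=0,1$.

The truncated sums $\psi=\sum_{j\leq k}\epsilon^j\psi_j$ and $e=\sum_{j\leq k}\epsilon^je_j$ satisfy
\[
i\epsilon\,\partial_u\psi+e\psi-H_R\psi=O(\epsilon^{k+1}).
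\]
The factor $\exp(-i\tau\int_0^ue\,du')$ is bounded, because $e_0$ is real. Duhamel's formula then gives, for the outward move,
\begin{equation}
\cU_R^+\psi_0(0)=\exp\Big(-i\sum_{j=0}^k\tau^{1-j}\int_0^1e_j\,du\Big)\psi_0(1)+O(\tau^{-k}).
\label{adiabatic}
\end{equation}
Reversing the schedule replaces $\epsilon$ by $-\epsilon$ in this construction. The inward move thus obeys the same formula, with the endpoints exchanged and $e_j$ replaced by $(-1)^je_j$.

By unitarity, the prefactor in (\ref{adiabatic}) has modulus $1+O(\tau^{-k})$, so we may replace it by its phase. Rests are exact, and errors add under unitary evolution. This proves part (b).

\subsection{Closed trajectories}

The phases of the outward and inward moves across $\ell_R$ add up to
\begin{equation}
\Theta_R=2\operatorname{Re}\sum_{\substack{0\leq j\leq k\\ j\ \rm even}}\tau^{1-j}\int_0^1e_j\,du .
\end{equation}
This sum does not depend on the phases chosen for the states $\Omega_R$.

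Fix $R$ and $L$ for a moment. Truncating the solution of (\ref{tdcc}) at order $k$ also gives a solution with residual $O(\epsilon^{k+1})$, now with a constant that may depend on $R$ and $L$. After an outward and an inward move it returns to its initial vector, a nonzero multiple of $\Omega_R$, since $s_j$ vanishes at the endpoints for $j\geq1$. Both constructions therefore give the amplitude of this round trip up to $O(\tau^{-k})$, for every $k$. Since $e_0=\tilde e_0$, letting $\tau\to\infty$ shows, order by order, that
\begin{equation}
\int_0^1e_j\,du=\int_0^1\tilde e_j\,du\qquad\text{for all even }j .
\end{equation}
This identity is exact, so we may insert the uniform estimate (\ref{linear}) into $\Theta_R$. The result is
\begin{gather}
\Theta_R=2\tau\left[\Ev+\mu+\gamma\left(R+\tfrac12\right)\right]+2\theta+r_R,\qquad |r_R|\leq C_k\tau e^{-\kappa R},
\label{roundtrip}\\
\theta=\operatorname{Re}\sum_{\substack{0\leq j\leq k\\ j\ \rm even}}\tau^{1-j}\int_0^1c_j\,du-\tau\left(\mu+\tfrac12\gamma\right).
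\end{gather}

A closed trajectory crosses each link equally often in the two directions. Its phase is therefore a sum of terms $\Theta_R$ and of the phases of its rests. By (a), a rest of duration $t$ at $R$ contributes $t[\Ev+\mu+\gamma R+O(e^{-\kappa R})]$. The leading terms add up to (\ref{phase}), and the remainders to at most $C_k\int_0^Te^{-\kappa x(t)}dt$. Together with the error of part (b), this proves (\ref{main}) and completes the proof of the theorem.

\section{Relation to the Wilson-loop operator}

Consider a static quark whose trajectory starts and ends at $R=0$. The pair is then created from the vacuum and annihilated into it, and the two world-lines form a closed contour $\mathcal C$. Define
\begin{equation}
\langle W(\mathcal C)\rangle=e^{i\Ev T}\langle\Omega_0|\cU|\Omega_0\rangle .
\label{wilson}
\end{equation}
If the moves are instantaneous, $\cU$ is a product of operators $M$, $M^\dagger$ and $e^{-iHt}$. Then (\ref{wilson}) is the normalized Wilson-loop of a staircase contour in the temporal gauge, the quantity evaluated at $\lambda=0$ in \cite{ZR}.

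For $\tau>0$, the Hamiltonian of a move is $(1-a)H+aM^\dagger HM$. By Trotter's formula, its evolution is a strong limit of products of the same kind, in which the quark alternates between $R$ and $R+1$ and spends a fraction $a$ of the time at $R+1$. Thus (\ref{wilson}) is a limit of ordinary lattice Wilson-loops. If $\int_0^1a\,du=\frac12$, their areas tend to $A=\int_0^Tx\,dt$.

Part (b) of the theorem gives
\begin{equation}
|\langle W(\mathcal C)\rangle|\geq1-C_kN\tau^{-k},
\end{equation}
however long the quark rests.

To find the phase, suppose that the quark moves out to $R_{\min}\geq1$ without resting, then follows any trajectory with $x\geq R_{\min}$, and finally returns without resting. Each link with $R<R_{\min}$ is crossed exactly twice. The remainders $r_R$ of these links in (\ref{roundtrip}) add up to
\[
\theta_0=\sum_{0\leq R\leq L/2-1}r_R ,
\]
up to a tail of size $O(\tau e^{-\kappa R_{\min}})$. The number $\theta_0$ is $O(\tau)$ and does not depend on the contour. Hence
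\begin{equation}
\langle W(\mathcal C)\rangle=e^{-i\left(\gamma A+\mu T+\theta N+\theta_0\right)}+O\!\left(N\tau^{-k}+Te^{-\kappa R_{\min}}\right).
\label{arealaw}
\end{equation}
This is the Minkowski area law at finite coupling. The perimeter terms $\mu T$ and $\theta N$ are pure phases, and so is the constant $\theta_0$. All three cancel between the arms of the interferometer.

\section{Quantum simulation}

The dynamic model needs only gauge invariant hopping and a single-site potential, both conditioned on an internal level. The dressed meson does not have to be prepared separately. By part (b), it is obtained from the vacuum by moving the quark from $0$ to $R_0$ before the superposition is formed. This adds $C_kR_0\tau^{-k}$ to the error in (\ref{fringe}), and the phase acquired on the way is common to both arms.

The quark may also move quite fast. Take the geometry of \cite{ZR}, in which one arm moves outwards by $N/2$ sites and the other inwards by $N/2$ sites, after which both return. Without rests, $T=N\tau$ and $A=T^2/(2\tau)$. For any fixed $0<\beta<1$, choose $\tau\approx T^\beta$, $R_{\min}\approx2\kappa^{-1}\ln T$ and $k\geq2/\beta$. Then
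\begin{equation}
P_\uparrow=\sin^2\frac{\gamma A}{2}+O(T^{-1}),\qquad A\approx\tfrac12T^{2-\beta},
\end{equation}
including the error of the preparation. The fringes thus approach full visibility, while their period in $\gamma$ shrinks almost as fast as $T^{-2}$.

\section{Summary}

We have shown that the interference of two meson loops measures the exact string tension of $U(1)$ and $SU(N_c)$ lattice gauge theories at finite coupling, with the error bound (\ref{fringe}). The corresponding real-time Wilson-loop obeys the area law (\ref{arealaw}). Both statements hold uniformly in the volume and for arbitrarily large loops. They rest on a gap for the flux-tube which stays open while its endpoint moves, and on the fact that the phase of a move is linear in the tube's length, up to exponentially small terms, to all orders in the speed.

The threshold $\lambda_0$ obtained here is small, and we have not tried to optimize it. The tube lies along a lattice axis, and the result concerns its rigid phase. Beyond the roughening transition \cite{Kogut,Xu,DiM} the uniform gap is expected to close, and our argument does not apply. We have also excluded pair creation. With dynamical fundamental matter a long tube is only metastable, and we have not determined for how long the fringes survive.

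\begin{thebibliography}{99}

\bibitem{AB} Y. Aharonov and D. Bohm, Phys. Rev. {\bf 115}, 485 (1959).

\bibitem{Berry} M. V. Berry, Proc. R. Soc. Lond. A {\bf 392}, 45 (1984).

\bibitem{Wilson} K. G. Wilson, Phys. Rev. D {\bf 10}, 2445 (1974).

\bibitem{OS} K. Osterwalder and E. Seiler, Ann. Phys. {\bf 110}, 440 (1978).

\bibitem{Munster} G. M\"unster, Nucl. Phys. B {\bf 180}, 23 (1981).

\bibitem{Borgs} C. Borgs, Commun. Math. Phys. {\bf 96}, 251 (1984).

\bibitem{GM} M. G\"opfert and G. Mack, Commun. Math. Phys. {\bf 82}, 545 (1982).

\bibitem{Tomar} T. S. Tomar, Area law for three-dimensional $U(1)$ lattice gauge theory with the Wilson action at every coupling, arXiv:2611.38488.

\bibitem{ZR} E. Zohar and B. Reznik, Topological Wilson-loop area law manifested using a superposition of loops, arXiv:1208.1012. See also arXiv:1206.2021.

\bibitem{ZCR} E. Zohar, J. I. Cirac and B. Reznik, Phys. Rev. Lett. {\bf 110}, 055302 (2013), arXiv:1208.4299.

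\bibitem{Ech} M. G. Echevarria, I. L. Egusquiza, E. Rico and G. Schnell, Quantum simulation of light-front parton correlators, arXiv:2011.01275.

\bibitem{Pis} R. D. Pisarski, Wilson loops in the Hamiltonian formalism, arXiv:2202.11122.

\bibitem{Cochran} T. A. Cochran et al., Visualizing dynamics of charges and strings in (2+1)D lattice gauge theories, arXiv:2409.17142.

\bibitem{Gandon} A. Gandon et al., String dynamics of a (2+1)D $U(1)$ quantum link model on a digital quantum computer, arXiv:2606.19601.

\bibitem{Yar06} D. A. Yarotsky, Commun. Math. Phys. {\bf 261}, 799 (2006), arXiv:math-ph/0412040.

\bibitem{KT} J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. {\bf 88}, 569 (1983).

\bibitem{DK} N. Datta and T. Kennedy, J. Stat. Phys. {\bf 108}, 373 (2002).

\bibitem{Yar04} D. A. Yarotsky, J. Math. Phys. {\bf 45}, 2134 (2004).

\bibitem{Dob} R. L. Dobrushin, Theory Probab. Appl. {\bf 17}, 582 (1972).

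\bibitem{BCF} C. Borgs, J. T. Chayes and J. Fr\"ohlich, Commun. Math. Phys. {\bf 189}, 591 (1997).

\bibitem{Kogut} J. B. Kogut, D. K. Sinclair, R. B. Pearson, J. L. Richardson and J. Shigemitsu, Phys. Rev. D {\bf 23}, 2945 (1981).

\bibitem{Berry87} M. V. Berry, Proc. R. Soc. Lond. A {\bf 414}, 31 (1987).

\bibitem{Nenciu} G. Nenciu, Commun. Math. Phys. {\bf 152}, 479 (1993).

\bibitem{KS} J. Kogut and L. Susskind, Phys. Rev. D {\bf 11}, 395 (1975).

\bibitem{Xu} W.-T. Xu, M. Knap and F. Pollmann, arXiv:2503.19027.

\bibitem{DiM} F. Di Marcantonio, S. Pradhan, S. Vallecorsa, M. C. Ba\~nuls and E. Rico Ortega, Roughening and dynamics of an electric flux string in a (2+1)D lattice gauge theory, arXiv:2505.23853.

\end{thebibliography}

\end{document}
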